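\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\Dc}{\overline{\mathcal D}}
\newcommand{\F}{\mathcal F}
\newcommand{\Te}{\mathcal T}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}[1]{\langle #1\rangle}

\title[$H^\infty$-functional calculi without commuting components]{The $H^\infty$-functional calculi of the fine structures for operators with noncommuting components}
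\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The harmonic, polyanalytic and monogenic $H^\infty$-functional calculi of the quaternionic fine structures were constructed by Colombo, Pinton and Schlosser for operators with commuting components. We remove this assumption, and we treat Clifford algebras of every dimension and differential operators of every order. For every injective operator whose $S$-resolvent is polynomially bounded outside a sector, we obtain calculi which do not depend on the regularizer and satisfy a product rule. They have canonical closed extensions for a class of regular operators, which includes all injective operators with commuting components, and these extensions recover the known calculi. We then study boundedness, assuming that the imaginary units act boundedly on two fractional domain spaces. In Banach modules a bounded $S$-functional calculus makes all the other calculi bounded. In Hilbert modules the boundedness of any one nondegenerate calculus is equivalent to quadratic estimates. Counterexamples show that the statements on closedness and boundedness fail without additional hypotheses.
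\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral theory on the $S$-spectrum provides a holomorphic functional calculus for operators on quaternionic and Clifford modules, see \cite{CGK}. McIntosh's $H^\infty$-functional calculus \cite{McI} was carried over to this setting in \cite{ACQS,MS}, and its boundedness in Hilbert modules was characterized by quadratic estimates in \cite{CMS}. None of these results requires the components of the operator to commute. \medskip

This is different for the \textit{fine structures}. For odd $n$, the Fueter--Sce theorem says that $\Delta^{\frac{n-1}2}$ maps slice hyperholomorphic functions $f$ on $\mathbb R^{n+1}$ to monogenic functions. The factorization $\Delta=\D\Dc$ into the Dirac operator and its conjugate produces intermediate function spaces. In the quaternions, the functions $\D f$, $\Dc f$ and $\Delta f$ lead to the $Q$-, the $P_2$- and the $F$-functional calculus. Their kernels are found by differentiating the Cauchy kernel and then substituting $T=T_0+e_1T_1+e_2T_2+e_3T_3$ for the variable. They contain the inverse of
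\begin{equation*}
Q_{c,s}(T)=s^2-2sT_0+T_0^2+T_1^2+T_2^2+T_3^2,
\end{equation*}
and for this reason the $T_i$ are assumed to commute. \medskip

The $H^\infty$-version of the $Q$-functional calculus is due to De Martino, Pinton and Schlosser \cite{DPS}. Colombo, Pinton and Schlosser \cite{CPS} constructed all three calculi for polynomially growing $f$. They proved that the resulting operators are independent of the regularizer, are closed, and satisfy product rules \cite[Theorem 4.3, Lemma 4.4, Theorem 4.6]{CPS}. Their hypotheses are that the components of $T$ commute, that $T$ and $\overline T$ are closed and injective, and that $Q_{c,s}(T)$ is invertible on an auxiliary domain, with power bounds for the $S$-resolvent outside a sector. In higher dimensions the calculi have been defined for bounded operators with commuting components \cite{CDP25,CDP26}, and product rules for $n=5$ are proved in \cite{CDM}. We know of no earlier treatment of noncommuting components, of the $H^\infty$-versions in higher dimensions, or of the boundedness of these $H^\infty$-functional calculi. \medskip

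In this paper we substitute first and differentiate afterwards. For a differential operator $P$ with constant coefficients we give a meaning to
\begin{equation}\label{Eq_idea}
Pf(T)=P_q\,f(T+q)\big|_{q=0}.
\end{equation}
In the quaternions, with the resolvent $R=(z-T)^{-1}$ of the complexified operator and its conjugate $\overline R=-\frac12\sum_ie_iRe_i$, this leads to the kernels
\begin{equation}\label{Eq_kernels}
\D R=-2\overline RR,\qquad\Dc R=2(R+\overline R)R,\qquad\Delta R=-4R\overline RR.
\end{equation}
They involve neither $\overline T$ nor $Q_{c,s}(T)$, and they reduce to the known kernels when the components commute. We prove the following results, for the quaternions and for all Clifford algebras $\mathbb R_n$, $n\geq2$.

\begin{enumerate}
\item[i)] If $T$ is injective and its $S$-resolvent is polynomially bounded outside a sector, then regularization defines an operator $Pf[T]$ for every $P$ and every polynomially growing $f$. It is independent of the regularizer and satisfies a product rule (Theorem \ref{thm_general}).
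\item[ii)] If $T$ is \textit{regular}, then $Pf[T]$ has a canonical closed extension $Pf(T)$, again with a product rule (Theorem \ref{thm_closed}). The regular operators include all injective operators with commuting components, as well as elliptic operators with noncommuting components. For the operators of \cite{CPS} we recover exactly the calculi defined there, domains included (Theorem \ref{thm_commuting}).
\item[iii)] Let $T$ be sectorial and let the imaginary units be bounded with respect to the norms $\|T^{\pm\delta}\cdot\|$ for some $\delta\in(0,1]$. If the $S$-functional calculus is bounded, then so is the calculus of every homogeneous $P$ (Theorem \ref{thm_Banach}). In Hilbert modules the converse holds (Theorem \ref{thm_Hilbert}). In particular, the $S$-, $Q$-, $P_2$- and $F$-functional calculi are then either all bounded or all unbounded.
\end{enumerate}

One would like ii) and iii) to hold without additional hypotheses, as i) does. This is false. There is an invertible sectorial operator for which $\D(s^2)[T]$ is not closable (Proposition \ref{prop_nonclosable}). There is also a positive selfadjoint operator with an unbounded $Q$-functional calculus, and an operator whose $Q$- but not $S$-functional calculus is bounded (Proposition \ref{prop_examples}). We do not claim that our hypotheses are necessary for each individual operator. The nonlocal operator $\Delta^{\frac{n-1}2}$ for even $n$ is not treated. \medskip

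Several tools are borrowed. The complexification of the $S$-functional calculus is studied in \cite{G}. Computing derivatives of operator functions from triangular matrices is a classical device, see \cite{Mat}. Regularization and extrapolation follow the pattern of \cite{Haase}. The use of random signs comes from \cite{KW}, and hypotheses on fractional domains of this kind appear in the perturbation theory of \cite{KKW}. \medskip

\textit{Plan of the paper}: Section \ref{sec_pre} introduces the functions and operators and relates them to those of \cite{CPS}. Section \ref{sec_omega} defines \eqref{Eq_idea} for decaying functions. Section \ref{sec_Hinfty} extends it to growing functions, and Section \ref{sec_bounded} deals with boundedness.

\section{Preliminary results on function theory and operators}\label{sec_pre}

The algebra $\A$ is either $\mathbb H$, with $n=3$, or the Clifford algebra $\mathbb R_n$, with $n\geq2$. We write $e_0=1$, denote the imaginary units by $e_1,\dots,e_n$ and the usual real basis by $(e_A)$. Every paravector $s=\sum_{i=0}^ns_ie_i$ has the form $x+Jy$ with a unit vector $J$, and satisfies
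\begin{equation}\label{Eq_conj}
\sum_{i=0}^ne_ise_i=(1-n)\overline s.
\end{equation}
For $\theta\in(0,\pi)$ let $\Sigma_\theta=\{z\in\mathbb C\setminus\{0\}:|\arg z|<\theta\}$ and $S_\theta=\{x+Jy:x+\ii y\in\Sigma_\theta\}$. We put $\br s=|s|+|s|^{-1}$, and $\lesssim$ denotes an inequality up to a constant. \medskip

A function $f:S_\theta\to\A$ is \textit{left slice hyperholomorphic} if $f(x+Jy)=\alpha(x,y)+J\beta(x,y)$, where $\alpha$ is even in $y$, $\beta$ is odd in $y$, and $\alpha+\ii\beta:\Sigma_\theta\to\A\otimes\mathbb C$ is holomorphic. We denote the latter function by $f(z)$. If $\alpha,\beta$ are real, $f$ is \textit{intrinsic}. In general $f=\sum_Af_Ae_A$ with intrinsic $f_A$. The space $\F_L(S_\theta)$ consists of those $f$ with $|f(s)|\lesssim\br s^N$ for some $N$, and $\F(S_\theta)$ of its intrinsic elements. \medskip

Throughout, $P=\sum_\gamma a_\gamma\partial^\gamma$ is a differential operator in the variables $q_0,\dots,q_n$ with constant left coefficients $a_\gamma\in\A$. The main examples are the products of $\D=\sum_ie_i\partial_i$ and $\Dc=\sum_i\overline{e_i}\partial_i$. If $P$ is homogeneous of order $k$, then $c_P:=P(q^k)$ is a constant, and the Taylor expansion of $f$ gives
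\begin{equation}\label{Eq_real_axis}
Pf(x)=\frac{c_P}{k!}f^{(k)}(x),\qquad x>0.
\end{equation}
We call $P$ \textit{nondegenerate} if it is homogeneous and $c_P$ is invertible. For $\D,\Dc,\Delta$ in the quaternions, $c_P=-2,4,-4$. For odd $n$, the formula for the kernel of $\Delta^m$ recalled in \cite[Section 1]{CDP26} shows that $\Delta^m$ is nondegenerate for $m\leq\frac{n-1}2$. \medskip

Let $V=X\otimes\A$ with a real Banach space $X$. Elements of $\A$ act on $V$ by left multiplication. A bounded right linear operator has a unique form $G=\sum_Ae_AG_A$, with components $G_A$ acting on $X$, and we set $\overline G=\sum_A\overline{e_A}G_A$. If the components of $G$ commute with those of $H$, then $\overline{GH}=\overline H\,\overline G$. For $G=\sum_{i=0}^ne_iG_i$, the identity \eqref{Eq_conj} gives
\begin{equation}\label{Eq_conj_op}
\overline G=\frac1{1-n}\sum_{i=0}^ne_iGe_i.
\end{equation}
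All of this extends complex linearly to $V_{\mathbb C}=V\otimes_{\mathbb R}\mathbb C$. \medskip

Let $T$ be closed, densely defined and right linear. Its domain need not be invariant under left multiplication. The $S$-spectrum $\sigma_S(T)$ is the set of $s=x+Jy$ for which $Q_s(T)=T^2-2xT+|s|^2$ is not bijective. With $z=x+\ii y$ we have $Q_s(T)=(z-T)(\overline z-T)$ on $V_{\mathbb C}$. So $s\notin\sigma_S(T)$ if and only if $R(z):=(z-T)^{-1}$ exists, and then
\begin{equation}\label{Eq_AB}
S_L^{-1}(s,T)=A+BJ,\qquad R(z)=A+\ii B,
\end{equation}
with $A=(x-T)Q_s(T)^{-1}$ and $B=-yQ_s(T)^{-1}$. Bounds for $S_L^{-1}$ and for $R$ on complements of sectors are therefore equivalent.

\begin{defi}
Let $\omega\in(0,\pi)$. We say that $T$ is of \textit{polynomial type} $\omega$ if $\sigma_S(T)\subseteq\overline{S_\omega}$ and there is $\kappa\geq0$ such that, for every $\varphi\in(\omega,\pi)$,
\begin{equation*}
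\|R(z)\|\leq C_\varphi\br z^\kappa,\qquad z\notin\Sigma_\varphi\cup\{0\}.
\end{equation*}
It is \textit{sectorial} if the right hand side can be replaced by $C_\varphi|z|^{-1}$. It has \textit{commuting components} if $R(z)=\sum_{i=0}^ne_iR_i(z)$, where $R_i(z)$ and $R_j(\zeta)$ commute for all $i,j$ and all $z,\zeta\notin\overline{\Sigma_\omega}$.
\end{defi}

From now on $T$ is of polynomial type $\omega$. All sectors on which functions are defined have an angle $\theta\in(\omega,\pi)$, and we omit the sector when any such angle is allowed.

\begin{lem}\label{lem_CPS}
An operator of type $(\alpha,\beta,\omega)$ in the sense of \cite[Definition 2.21]{CPS} is of polynomial type $\omega$ and has commuting components.
\end{lem}

\begin{proof}
By \cite[Lemma 2.18]{CPS} we have $Q_{c,s}^{-1}(T)=A_1+B_1J$ for $s=x+Jy\notin\overline{S_\omega}$. Here $A_1,B_1$ are bounded and two-sided linear, and they map into $\dom(|T|^2)$, where $|T|^2=\sum_iT_i^2$. They commute with the $T_i$ on $\dom(T)$, and with each other for all values of $s$. On $\dom(|T|^2)$ the $T_i$ commute and $T\overline T=\overline TT=|T|^2$. Hence $Q(z)=A_1+\ii B_1$ satisfies
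\begin{equation*}
(z-T)(z-\overline T)Q(z)=(z-\overline T)(z-T)Q(z)=1.
\end{equation*}
Since $Q(z)$ commutes with $T$ on $\dom(T)$, it follows that
\begin{equation}\label{Eq_RQ}
R(z)=(z-\overline T)Q(z),\qquad\overline{R(z)}=(z-T)Q(z),\qquad\overline{R(z)}R(z)=Q(z).
\end{equation}
The components $(z-T_0)Q(z)$ and $T_iQ(z)$ of the resolvent commute. By \eqref{Eq_AB} and \eqref{Eq_RQ}, the $S$-resolvent $(s-\overline T)Q_{c,s}^{-1}(T)$ of \cite{CPS} equals ours, and it is polynomially bounded by assumption.
\end{proof}

\section{The $\omega$-functional calculus for decaying functions}\label{sec_omega}

The operator $T+q$ in \eqref{Eq_idea} need not have its spectrum in a sector, so we treat $q$ as a nilpotent variable. For a multi-index $\gamma\in\mathbb N_0^{n+1}$, let $V_\gamma$ be the Banach space of polynomials $\sum_{\mu\leq\gamma}q^\mu v_\mu$ in the commuting variables $q_0,\dots,q_n$, with $v_\mu\in V$. Monomials with $\mu\not\leq\gamma$ are set equal to zero. On $V_\gamma$ we consider
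\begin{equation*}
\bT=\bT_\gamma:=T+\mathbf q,\qquad\mathbf q:=\sum_{i=0}^nq_ie_i,
\end{equation*}
defined on the polynomials with coefficients in $\dom(T)$. Its resolvent is the finite sum
\begin{equation*}
\bR(z)=\sum_{j=0}^{|\gamma|}R(z)\big(\mathbf qR(z)\big)^j=\sum_{\mu\leq\gamma}\frac{q^\mu}{\mu!}\partial^\mu R(z),
\end{equation*}
where, with a sum over all permutations $\sigma$ of $\{1,\dots,k\}$,
\begin{equation}\label{Eq_words}
\partial_{i_1}\cdots\partial_{i_k}R:=\sum_\sigma R\,e_{i_{\sigma(1)}}R\,e_{i_{\sigma(2)}}\cdots e_{i_{\sigma(k)}}R.
\end{equation}
In particular $\|\bR(z)\|\lesssim\br z^{(|\gamma|+1)\kappa}$ outside every sector larger than $\Sigma_\omega$.

\begin{defi}\label{defi_omega}
Put $N_m=(m+1)\kappa+2$. Let $\Psi_L^m(S_\theta)$ be the space of $f\in\F_L(S_\theta)$ with $|f(s)|\lesssim\br s^{-N_m}$. Let $\Psi_L^\infty(S_\theta)$ consist of those which decay faster than every power of $\br s$, and write $\Psi^m$, $\Psi^\infty$ for the intrinsic elements. For $f\in\Psi_L^m(S_\theta)$, $|\gamma|\leq m$ and $P$ of order at most $m$ we define
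\begin{equation}\label{Eq_omega}
\partial^\gamma f(T):=\frac1{2\pi\ii}\int_{\partial\Sigma_\varphi}\partial^\gamma R(z)f(z)\,dz,\qquad Pf(T):=\sum_\gamma a_\gamma\partial^\gamma f(T),
\end{equation}
where $\varphi\in(\omega,\theta)$ and $\partial\Sigma_\varphi$ is positively oriented.
\end{defi}

The integral converges absolutely and, by Cauchy's theorem, does not depend on $\varphi$. By the symmetry $z\mapsto\overline z$ it defines a bounded right linear operator on $V$. If $f_j\to f$ pointwise and $|f_j(s)|\lesssim\br s^{-N_m}$ uniformly in $j$, then $\partial^\gamma f_j(T)\to\partial^\gamma f(T)$ in norm, by dominated convergence. If $R$ is bounded on the contour, the Neumann series shows that \eqref{Eq_idea} holds literally. In all cases
\begin{equation}\label{Eq_jet}
f(\bT):=\frac1{2\pi\ii}\int_{\partial\Sigma_\varphi}\bR(z)f(z)\,dz=\sum_{\mu\leq\gamma}\frac{q^\mu}{\mu!}\partial^\mu f(T).
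\end{equation}
We will use the intrinsic functions
\begin{equation*}
\varrho(s)=\frac s{(1+s)^2},\qquad h_t(s)=\exp\big(-t(s^{1/2}+s^{-1/2})\big),\quad t>0,
\end{equation*}
and the bounded operator $\varrho(\bT):=\bT(1+\bT)^{-2}$. Note that $h_t\in\Psi^\infty$, $|h_t|\leq1$ and $h_t\to1$ as $t\to0$.

\begin{thm}\label{thm_product}
Let $|\gamma|\leq m$, $g\in\Psi^m$ and $f\in\Psi_L^m$.
\begin{enumerate}
\item[i)] We have $(gf)(\bT)=g(\bT)f(\bT)$, and hence
\begin{equation}\label{Eq_Leibniz}
\partial^\gamma(gf)(T)=\sum_{\nu\leq\gamma}\binom\gamma\nu\partial^{\gamma-\nu}g(T)\,\partial^\nu f(T).
\end{equation}
\item[ii)] We have $(\varrho f)(\bT)=\varrho(\bT)f(\bT)$, and $\varrho^N(\bT)=\varrho(\bT)^N$ for integers $N\geq N_m$. If $sf\in\Psi_L^m$, then $(sf)(\bT)=\bT f(\bT)$.
\item[iii)] If $T$ is injective, then $h_t(T)$ is injective for every $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
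i) Integrate $g$ over $z\in\partial\Sigma_{\varphi_1}$ and $f$ over $\zeta\in\partial\Sigma_{\varphi_2}$, with $\varphi_2<\varphi_1$, and insert
\begin{equation*}
\bR(z)\bR(\zeta)=\frac{\bR(z)-\bR(\zeta)}{\zeta-z}.
\end{equation*}
Both resulting double integrals converge absolutely, since $|\zeta-z|\gtrsim|z|+|\zeta|$. By Cauchy's formula the one containing $\bR(z)$ vanishes and the other equals $(gf)(\bT)$. Comparing the coefficients of $q^\gamma$ gives \eqref{Eq_Leibniz}. \medskip

ii) The integrals of $f(z)$ and $f(z)/(1+z)$ over the contour vanish. So the first and the last claim follow from
\begin{equation*}
(1+\bT)^{-1}\bR(z)=\frac{\bR(z)+(1+\bT)^{-1}}{1+z}\qquad\text{and}\qquad z\bR(z)=1+\bT\bR(z).
\end{equation*}
For $\varrho^N$ we close the contour in the complement of the sector and take the residue at $-1$. \medskip

iii) Let $h_\tau(T)v=0$. By i), $h_t(T)v=0$ for all $t\geq\tau$, and by analyticity in $t$ for all $t>0$. Then $\varrho(T)^Nv=\lim_{t\to0}\varrho(T)^Nh_t(T)v=0$ for large $N$, and so $v=0$.
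\end{proof}

\begin{prop}\label{prop_agree}
For $\A=\mathbb H$ the kernels of $\D,\Dc,\Delta$ are given by \eqref{Eq_kernels}. For the operators of \cite{CPS} and $f\in\Psi_L^2$, the operators $f(T)$, $\D f(T)$, $\Dc f(T)$ and $\Delta f(T)$ are given by the integrals of \cite[Definition 3.3]{CPS}.
\end{prop}

\begin{proof}
By \eqref{Eq_words} and \eqref{Eq_conj_op},
\begin{equation*}
\D R=\sum_ie_iRe_iR=-2\overline RR,\qquad\Dc R=2R^2-\D R,\qquad\Delta R=2\sum_iRe_iRe_iR=-4R\overline RR.
\end{equation*}
By \eqref{Eq_RQ}, these kernels equal $-2Q(z)$, $4R(z)(z-T_0)Q(z)$ and $-4R(z)Q(z)$. If we write one of them as $A+\ii B$, the corresponding kernel of \cite{CPS} is $A+BJ$. The integrals
\begin{equation*}
\int(A+BJ)\frac{ds}J(\alpha+J\beta)\qquad\text{and}\qquad\int(A+\ii B)\frac{dz}{\ii}(\alpha+\ii\beta)
\end{equation*}
agree, because adding the contributions of the two rays cancels the terms containing $J$, respectively $\ii$.
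\end{proof}

\section{The $H^\infty$-functional calculi}\label{sec_Hinfty}

In this section $T$ is injective. To define the calculi for growing functions, we solve the product rule \eqref{Eq_Leibniz} for its last term.

\begin{defi}\label{defi_min}
Let $f\in\F_L$. A \textit{regularizer} of order $m$ is a function $r\in\Psi^m$ such that $rf\in\Psi_L^m$ and $r(T)$ is injective. For $|\gamma|\leq m$ we define recursively, with the natural domains,
\begin{equation}\label{Eq_min}
\partial^\gamma f[T]:=r(T)^{-1}\Big(\partial^\gamma(rf)(T)-\sum_{\nu<\gamma}\binom\gamma\nu\partial^{\gamma-\nu}r(T)\,\partial^\nu f[T]\Big),
\end{equation}
and we set $Pf[T]:=\sum_\gamma a_\gamma\partial^\gamma f[T]$.
\end{defi}

For $\gamma=0$ this is the $H^\infty$-version of the $S$-functional calculus. We denote by $V'$ the real dual of $V$.

\begin{thm}\label{thm_general}
Let $T$ be injective and of polynomial type $\omega$, and let $f\in\F_L$, $g\in\F$.
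\begin{enumerate}
\item[i)] Regularizers of every order exist, and $Pf[T]$ does not depend on the regularizer.
\item[ii)] The operator $v\mapsto(\partial^\mu f[T]v)_{\mu\leq\gamma}$, with domain $\dom(\partial^\gamma f[T])$, is closed.
\item[iii)] $\partial^\gamma(gf)[T]\supseteq\sum_{\nu\leq\gamma}\binom\gamma\nu\partial^{\gamma-\nu}g[T]\,\partial^\nu f[T]$.
\item[iv)] We have $1[T]=1$ and $\partial^\gamma1[T]=0$ for $\gamma\neq0$. On $\dom(T)$ we have $s[T]=T$, $\partial_is[T]=e_i$ and $\partial^\gamma s[T]=0$ for $|\gamma|\geq2$.
\item[v)] Let $T$ be bijective. Suppose that a subspace $\mathcal G\subseteq V'$ separates points and that, for $\xi\in\mathcal G$, the functionals $\xi\circ e_i$ and $\xi\circ T$ extend to elements of $\mathcal G$. Then every $Pf[T]$ is closable.
\end{enumerate}
\end{thm}

\begin{proof}
i), ii) The function $\varrho^N$ is a regularizer for large $N$. For any regularizer, $r(\bT)$ is injective, because it is triangular with diagonal $r(T)$. Hence
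\begin{equation*}
f(\bT):=r(\bT)^{-1}(rf)(\bT)
\end{equation*}
is a closed operator on $V_\gamma$. If $r_1,r_2$ are two regularizers, Theorem \ref{thm_product} shows that each of the equations $r_j(\bT)y=(r_jf)(\bT)v$ is equivalent to $(r_1r_2)(\bT)y=(r_1r_2f)(\bT)v$. So $f(\bT)$ is independent of $r$. By \eqref{Eq_jet} and \eqref{Eq_min}, a constant polynomial $v$ lies in $\dom(f(\bT))$ if and only if $v\in\dom(\partial^\gamma f[T])$, and then
\begin{equation*}
f(\bT)v=\sum_{\mu\leq\gamma}\frac{q^\mu}{\mu!}\partial^\mu f[T]v.
\end{equation*}
This proves both claims. \medskip

iii) Let $r_1,r_2$ be regularizers of $g$ and $f$. If $y=f(\bT)v$ and $w=g(\bT)y$, then
\begin{equation*}
(r_1r_2)(\bT)w=(r_1g)(\bT)r_2(\bT)y=(r_1r_2gf)(\bT)v.
\end{equation*}
Thus $g(\bT)f(\bT)\subseteq(gf)(\bT)$. Now let $v$ be in the domain of the right hand side of iii), and put $y_\nu=\partial^\nu f[T]v$. Multiplication by $q^\nu$ maps $V_{\gamma-\nu}$ into $V_\gamma$ and intertwines the resolvents. Therefore $q^\nu y_\nu\in\dom(g(\bT))$ and
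\begin{equation*}
g(\bT)(q^\nu y_\nu)=\sum_{\mu\leq\gamma-\nu}\frac{q^{\mu+\nu}}{\mu!}\partial^\mu g[T]y_\nu.
\end{equation*}
Divide by $\nu!$, sum over $\nu$ and compare the coefficients of $q^\gamma$. \medskip

iv) Clearly $1(\bT)=1$. With $r=\varrho^N$ and $v\in\dom(\bT)$ we have $(sr)(\bT)v=\bT r(\bT)v=r(\bT)\bT v$. Hence $s(\bT)\supseteq T+\mathbf q$. \medskip

v) Here $\bT$ is bijective too. So $f(\bT)v=(1+\bT)^{2N}Bv$ on $\dom(f(\bT))$, with the bounded operator $B=\bT^{-N}(\varrho^Nf)(\bT)$. If a functional on $V_\gamma$ has all its components in $\mathcal G$, its composition with $\bT$ extends to a functional of the same kind. It follows that $\xi\circ Pf[T]$ is bounded for every $\xi\in\mathcal G$. If $v_j\to0$ and $Pf[T]v_j\to w$, then $\xi(w)=0$ for all $\xi\in\mathcal G$, and so $w=0$.
\end{proof}

Part v) applies, with $\mathcal G=C_c^\infty$, to every bijective differential operator of polynomial type with smooth coefficients, whatever its boundary conditions. \medskip

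Next we construct closed extensions which retain the product rule. We do this by duality.

\begin{defi}\label{defi_regular}
A subspace $\Te\subseteq V'$ is a \textit{test space} for $T$ if
\begin{enumerate}
\item[i)] $\xi\circ e_i\in\Te$ and $\xi\circ\partial^\gamma g(T)\in\Te$, for all $\xi\in\Te$, all $i,\gamma$ and all $g\in\Psi^{|\gamma|}$;
\item[ii)] $\Te\circ\varrho(T)=\Te$.
\end{enumerate}
Sums of test spaces are test spaces, so there is a largest one, $\Te_T$. We call $T$ \textit{regular} if $\Te_T$ separates the points of $V$.
\end{defi}

\begin{lem}\label{lem_limit}
Let $\xi\in\Te_T$, $f\in\F_L$, and let $P$ have order at most $m$. There is $\xi\cdot Pf\in\Te_T$ such that
\begin{equation*}
\xi\circ Pf_j(T)\longrightarrow\xi\cdot Pf\quad\text{in }V'
\end{equation*}
whenever $f_j\in\Psi_L^m$ converge pointwise to $f$ on a sector with a uniform polynomial bound. Moreover $\xi\cdot1=\xi$, and
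\begin{equation}\label{Eq_weak}
\xi(Pf[T]v)=(\xi\cdot Pf)(v),\qquad v\in\dom(Pf[T]).
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat $P=\partial^\gamma$, and we use induction on $|\gamma|$. Sequences as above exist, for example $f_j=h_{1/j}f$. Choose $r=\varrho^N$ such that $r$ and the $rf_j$ are uniformly $O(\br s^{-N_m})$, and write $\xi=\xi_1\circ r(T)$ with $\xi_1\in\Te_T$. By \eqref{Eq_Leibniz},
\begin{equation*}
\xi\circ\partial^\gamma f_j(T)=\xi_1\circ\partial^\gamma(rf_j)(T)-\sum_{\nu<\gamma}\binom\gamma\nu\big(\xi_1\circ\partial^{\gamma-\nu}r(T)\big)\circ\partial^\nu f_j(T).
\end{equation*}
The first term converges by dominated convergence, and the others by the induction hypothesis. The limit is
\begin{equation*}
\xi\cdot\partial^\gamma f=\xi_1\circ\partial^\gamma(rf)(T)-\sum_{\nu<\gamma}\binom\gamma\nu\big(\xi_1\circ\partial^{\gamma-\nu}r(T)\big)\cdot\partial^\nu f\in\Te_T.
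\end{equation*}
Interlacing two sequences shows that it does not depend on the sequence. For $\gamma=0$ and $f=1$ it equals $\xi$. Comparing the last formula with \eqref{Eq_min} gives \eqref{Eq_weak}, again by induction.
\end{proof}

\begin{defi}
Let $T$ be regular and $f\in\F_L$. We say that $v\in\dom(Pf(T))$ and $Pf(T)v=w$ if
\begin{equation*}
\xi(w)=(\xi\cdot Pf)(v)\qquad\text{for every }\xi\in\Te_T.
\end{equation*}
\end{defi}

This definition involves no choice of regularizer. For decaying $f$ it agrees with Definition \ref{defi_omega}.

\begin{thm}\label{thm_closed}
Let $T$ be regular, $f\in\F_L$ and $g\in\F$.
\begin{enumerate}
\item[i)] $Pf(T)$ is a closed right linear operator which extends $Pf[T]$, and $f(T)=f[T]$.
\item[ii)] Suppose that differential operators $P,P_l,Q_l$ satisfy $P(gf)(T)=\sum_lP_lg(T)\,Q_lf(T)$ for all $g\in\Psi^\infty$, $f\in\Psi_L^\infty$. By \eqref{Eq_Leibniz}, every $P$ satisfies such an identity. Then, for all $g\in\F$, $f\in\F_L$,
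\begin{equation*}
P(gf)(T)\supseteq\sum_lP_lg(T)\,Q_lf(T).
\end{equation*}
In particular,
\begin{align*}
\D(gf)(T)&\supseteq\D g(T)f(T)+\textstyle\sum_ie_i\,g(T)\,\partial_if(T),\\
\Dc(gf)(T)&\supseteq\Dc g(T)f(T)+\textstyle\sum_i\overline{e_i}\,g(T)\,\partial_if(T),\\
\Delta(gf)(T)&\supseteq\Delta g(T)f(T)+g(T)\Delta f(T)+2\textstyle\sum_i\partial_ig(T)\,\partial_if(T).
\end{align*}
\item[iii)] If $P$ is nondegenerate, then $Pf(T)$ depends only on the function $Pf$.
\end{enumerate}
\end{thm}

\begin{proof}
i) The vector $w$ is unique by regularity, and the graph is an intersection of closed subspaces. Right multiplication by a scalar commutes with all operators in Definition \ref{defi_regular}, and so leaves $\Te_T$ invariant. This gives right linearity. The inclusion $Pf[T]\subseteq Pf(T)$ is \eqref{Eq_weak}. If $w=f(T)v$, we test with $\xi\circ r(T)$ and obtain $\xi(r(T)w)=\xi((rf)(T)v)$ for all $\xi\in\Te_T$. Hence $w=f[T]v$. \medskip

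ii) Apply $\xi\in\Te_T$ to the identity for $h_tg$ and $h_\tau f$. Let first $t\to0$ and then $\tau\to0$. Lemma \ref{lem_limit} gives
\begin{equation}\label{Eq_dual_product}
\xi\cdot P(gf)=\sum_l(\xi\cdot P_lg)\cdot Q_lf.
\end{equation}
Since $\xi\cdot P_lg\in\Te_T$, every $v$ in the domain of the sum satisfies
\begin{equation*}
\xi\Big(\sum_lP_lg(T)Q_lf(T)v\Big)=\sum_l(\xi\cdot P_lg)\big(Q_lf(T)v\big)=\big(\xi\cdot P(gf)\big)(v).
\end{equation*}

iii) Let $P$ have order $k$ and $Pf=0$. By \eqref{Eq_real_axis}, $f$ is a polynomial of degree less than $k$. Theorem \ref{thm_general} iv), \eqref{Eq_weak} and the density of $\dom(T)$ show that $\xi\cdot\partial^\gamma s^j=0$ for $|\gamma|>j$ when $j=0,1$. By \eqref{Eq_dual_product} and \eqref{Eq_Leibniz} this holds for all $j$. Hence $\xi\cdot Pf=0$.
\end{proof}

\begin{prop}\label{prop_regular}
An injective operator $T$ of polynomial type is regular in each of the following cases:
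\begin{enumerate}
\item[i)] $T$ has commuting components.
\item[ii)] For every $j$ there is $k$ such that $\|\varrho(T)^ke_iv\|\lesssim\|\varrho(T)^jv\|$ for all $v\in V$ and all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
i) For $g\in\Psi^0$ we have $g(T)=\sum_{i=0}^ne_iG_i$, where the $G_i$ commute with each other and with all $R_j(z)$. Therefore
\begin{equation}\label{Eq_central}
g(T)\overline{g(T)}=\overline{g(T)}g(T)=\sum_iG_i^2\quad\text{commutes with all }e_i\text{ and all }R(z).
\end{equation}
Put $E_t=h_t(T)\overline{h_t(T)}$, so that $E_{t+\tau}=E_tE_\tau$. The kernel of $E_t$ is invariant under the $e_i$. On this kernel $\overline{h_t(T)}$ vanishes, because $h_t(T)$ is injective. By \eqref{Eq_conj_op}, $h_t(T)$ then vanishes there as well. So $E_t$ is injective, and
\begin{equation*}
\Te=\{\xi\circ E_t:\xi\in V',\ t>0\}
\end{equation*}
is a subspace which separates points. It is a test space by \eqref{Eq_central} and the factorization $E_{2t}=\overline{h_t(T)}\,(h_t/\varrho)(T)\,E_t\,\varrho(T)$. \medskip

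ii) Let $\|\xi\|_j$ be the best constant in $|\xi(v)|\leq C\|\varrho(T)^jv\|$. Let $\Te$ be the space of $\xi$ for which all $\|\xi\|_j$ are finite; it is complete with respect to these norms. It contains $V'\circ h_1(T)$, and so it separates points. We have
\begin{equation*}
\|\xi\circ e_i\|_j\lesssim\|\xi\|_k,\qquad\|\xi\circ R(z)\|_j\lesssim\|R(z)\|\,\|\xi\|_j,\qquad\|\xi\circ\varrho(T)\|_j\lesssim\|\xi\|_j.
\end{equation*}
With \eqref{Eq_words}, this gives Definition \ref{defi_regular} i) and $\Te\circ\varrho(T)\subseteq\Te$. For the reverse inclusion put $\xi_t=\xi\circ(h_t/\varrho)(T)$. For large $N$,
\begin{equation*}
\|\xi_t-\xi_\tau\|_j\leq\|\xi\|_{j+N}\big\|\big(\varrho^{N-1}(h_t-h_\tau)\big)(T)\big\|\longrightarrow0,\qquad t,\tau\to0.
\end{equation*}
The limit $\xi_0\in\Te$ satisfies $\xi_0\circ\varrho(T)=\lim_{t\to0}\xi\circ h_t(T)$. This limit is $\xi$, because
\begin{equation*}
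|\xi(h_t(T)v-v)|\leq\|\xi\|_N\|(\varrho^Nh_t-\varrho^N)(T)v\|\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\begin{rem}\label{rem_elliptic}
Condition ii) holds for every bounded bijective $T$. For an unbounded example, take $T=\lambda-\Delta_y+b(y)$ on $L^2(\mathbb T^d;\A)$, with a smooth $\A$-valued potential $b$ and large $\lambda$. Here $\|\varrho(T)^jv\|$ is equivalent to the norm of $H^{-2j}$. The components do not commute unless the non-scalar part of $b$ is constant.
\end{rem}

For commuting components the closed operators are given by a formula of the usual kind.

\begin{thm}\label{thm_commuting}
Let $T$ be injective with commuting components, $f\in\F_L$, and $r=\varrho^N$ with $N$ large. There is a finite product $Z$ of factors $r(T)$ and $\overline{r(T)}$ such that $Z\,P(h_tf)(T)$ converges in norm to an operator $B$ as $t\to0$. Every such $Z$ is injective, and
\begin{equation*}
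Pf(T)=Z^{-1}B.
\end{equation*}
For the operators of \cite{CPS}, the operators $f(T)$, $\D f(T)$, $\Dc f(T)$ and $\Delta f(T)$ coincide with those of \cite[Definition 4.2]{CPS}.
\end{thm}

\begin{proof}
In the \textit{first step} we find $Z$. Put $E=\overline{r(T)}r(T)$. By \eqref{Eq_Leibniz},
\begin{equation*}
E\,\partial^\gamma(h_tf)(T)=\overline{r(T)}\Big(\partial^\gamma(rh_tf)(T)-\sum_{\nu<\gamma}\binom\gamma\nu\partial^{\gamma-\nu}r(T)\,\partial^\nu(h_tf)(T)\Big).
\end{equation*}
By \eqref{Eq_central} and induction, $E^{|\gamma|+1}\partial^\gamma(h_tf)(T)$ converges. So $Z=E^{m+1}$ works for $P$ of order $m$. \medskip

In the \textit{second step} we show that $\Te_T\circ Z=\Te_T$. For $r(T)$ this holds by definition, and \eqref{Eq_conj_op} gives $\Te_T\circ\overline{r(T)}\subseteq\Te_T$. Conversely, let $\xi\in\Te_T$. By \eqref{Eq_conj_op} and Lemma \ref{lem_limit}, the limit $\xi_0=\lim_{t\to0}\xi\circ\overline{(h_t/r)(T)}$ exists in $\Te_T$, and
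\begin{equation*}
\xi_0\circ\overline{r(T)}=\lim_{t\to0}\xi\circ\overline{h_t(T)}=\frac1{1-n}\sum_i\xi\circ e_i^2=\xi.
\end{equation*}
In particular $Z$ is injective. Since $(\xi\circ Z)\cdot Pf=\xi\circ B$, the relation $w=Pf(T)v$ is equivalent to $\xi(Zw)=\xi(Bv)$ for all $\xi\in\Te_T$. This means $Zw=Bv$. \medskip

In the \textit{third step} we compare with \cite{CPS}, where $r(\overline T)=\overline{r(T)}$ by \cite[Lemma 3.4]{CPS}. With the regularizer $r$, the four operators defined there have the form $Z^{-1}B_f$, where $Z$ is $r(T)$, $r(T)\overline{r(T)}$ or $r(T)^2\overline{r(T)}$. The bounded operator $B_f$ is built from the $\omega$-functional calculi of $r$ and $rf$, so $B_{h_tf}\to B_f$ in norm. The product rules \cite[Theorem 3.9]{CPS} and Proposition \ref{prop_agree} give $B_{h_tf}=Z\,P(h_tf)(T)$. Hence $B_f=B$.
\end{proof}

Thus the injectivity of $\overline T$ need not be assumed in \cite{CPS}. The next example shows that some hypothesis is needed to obtain closed operators.

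\begin{prop}\label{prop_nonclosable}
There is a bijective sectorial operator $T$ in a quaternionic Hilbert space, with a two-sided linear domain, such that $\D(s^2)[T]$ is not closable.
\end{prop}

\begin{proof}
Let $X=\ell^2(\mathbb N)$ and $\Lambda=\operatorname{diag}(1,2,\dots)$. Choose a unit vector $u\notin\dom(\Lambda)$ and put $Kx=\frac14\langle\Lambda x,u\rangle u$ on $\dom(\Lambda)$. This operator is not closable, since the functional $\langle\Lambda\,\cdot,u\rangle$ is unbounded. Set $T=1+K+e_1\Lambda$.

The operator $1+e_1\Lambda$ is normal with spectrum $\{1\pm\ii k:k\geq1\}$. For $z\notin\Sigma_{3\pi/4}$ we have $|z-1\mp\ii k|\geq\max\{k,|z|\}/\sqrt2$, and so $\|K(z-1-e_1\Lambda)^{-1}\|\leq\sqrt2/4$. By the Neumann series, $T$ is sectorial and bijective. Theorem \ref{thm_general} iii) and iv) give
\begin{equation*}
\D(s^2)[T]v=\sum_ie_i(e_iT+Te_i)v=-4(1+K)v,\qquad v\in\dom(T^2).
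\end{equation*}
Now $\dom(T^2)$ is a core for $T$, and $K$ is $T$-bounded. A closed extension of $\D(s^2)[T]$ would therefore extend $-4(1+K)$, which is impossible.
\end{proof}

\section{Boundedness of the $H^\infty$-functional calculi}\label{sec_bounded}

In this section $T$ is sectorial of angle $\omega$, injective, and has dense range. Regularity is not assumed.

\begin{defi}
Let $P$ be homogeneous of order $k\geq0$. The \textit{$P$-calculus is bounded} on $S_\theta$ if
\begin{equation*}
\|Pf(T)\|\lesssim\sup_{s\in S_\theta}|s|^{-k}|f(s)|,\qquad f\in\Psi_L^\infty(S_\theta).
\end{equation*}
\end{defi}

For $P=1$ this is the boundedness of the $S$-functional calculus. Corollary \ref{cor_H} will show that, in the quaternionic fine structures, the right hand side can be replaced by the supremum of $|Pf|$. Our hypothesis is that, for some $\delta\in(0,1]$, all $i$ and both signs,
\begin{equation}\label{Eq_H}
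e_i\dom(T^{\pm\delta})\subseteq\dom(T^{\pm\delta})\qquad\text{and}\qquad\|T^{\pm\delta}e_iv\|\lesssim\|T^{\pm\delta}v\|.
\end{equation}
Then $T^{\pm\delta}aT^{\mp\delta}$ extends to a bounded operator $a^\pm$ for every $a\in\A$.

\begin{rem}
For bijective $T$ in a Hilbert module, \eqref{Eq_H} holds as soon as $\dom(T^\delta)$ and $\dom((T^*)^\delta)$ are invariant under the $e_i$. This follows from the closed graph theorem and duality, and it covers the elliptic operator of Remark \ref{rem_elliptic}. The condition also holds, with $\delta=1$, for the sectorial operators of \cite{CPS} for which $Q_{c,0}(T)$ is bijective. Indeed, $Te_iT^{-1}$ and $\overline Te_i\overline T^{-1}$ are bounded by the closed graph theorem, and \eqref{Eq_RQ} gives $T^{-1}e_iT\subseteq\overline Te_i\overline T^{-1}$.
\end{rem}

We use the following facts on sectorial operators, see \cite[Chapters 2 and 3]{Haase}. Let $H$ be holomorphic on $\Sigma_\theta$ with $|H(z)|\lesssim\br z^{-\varepsilon}$ for some $\varepsilon>0$. Then $H(T)$ is defined by the Cauchy integral, and $\sup_j\|H(2^{-j}T)\|<\infty$. This calculus is multiplicative and compatible with fractional powers. The operators
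\begin{equation*}
G_j=(1+2^{-j}T)^{-1},\qquad j\in\mathbb Z,
\end{equation*}
are uniformly bounded. They converge strongly to $1$ as $j\to\infty$ and to $0$ as $j\to-\infty$, and
\begin{equation}\label{Eq_G}
\|T^\delta G_j\|\lesssim2^{\delta j},\qquad\|T^{-\delta}(1-G_j)\|\lesssim2^{-\delta j}.
\end{equation}
Let $p$ be the polynomial with $p(0)=0$, $p(1)=1$ and $p'(x)=cx^4(1-x)^4$, and put
\begin{equation*}
\psi(z)=p\Big(\frac1{1+z}\Big)-p\Big(\frac1{1+2z}\Big),\qquad\psi_j=\psi(2^{-j}T).
\end{equation*}
Then $|\psi(z)|\lesssim\br z^{-5}$. The sums $\sum_{|j|\leq L}\psi_j=p(G_L)-p(G_{-L-1})$ are uniformly bounded and converge strongly to $1$.

\begin{lem}\label{lem_random}
Let the $S$-functional calculus be bounded on $S_\vartheta$, and let $B_1,\dots,B_k$ be bounded operators. For $0\leq i\leq k$ and $j$ in a finite set, let $H_{i,j}$ be holomorphic on $\Sigma_\vartheta$, with power decay at $0$ and $\infty$, and with $\sum_j|H_{i,j}|\leq M_i$. Then
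\begin{equation*}
\Big\|\sum_jH_{0,j}(T)B_1H_{1,j}(T)\cdots B_kH_{k,j}(T)\Big\|\lesssim M_0\cdots M_k\,\|B_1\|\cdots\|B_k\|.
\end{equation*}
\end{lem}

\begin{proof}
The bound $\|H(T)\|\lesssim\sup_{\Sigma_\vartheta}|H|$ holds for all such functions. To see this, write $H=H_1+\ii H_2$ with intrinsic $H_1,H_2$, and approximate these by $h_tH_1$ and $h_tH_2$. Now take independent random signs $\varepsilon_j^{(1)},\dots,\varepsilon_j^{(k)}$, set $\varepsilon_j^{(0)}=\varepsilon_j^{(k+1)}=1$, and put $\widetilde H_i=\sum_j\varepsilon_j^{(i)}\varepsilon_j^{(i+1)}H_{i,j}$. Then $\|\widetilde H_i(T)\|\lesssim M_i$, and the sum in question is the expectation of $\widetilde H_0(T)B_1\cdots B_k\widetilde H_k(T)$.
\end{proof}

\begin{thm}\label{thm_Banach}
Let $T$ satisfy \eqref{Eq_H}, and let the $S$-functional calculus be bounded on $S_\vartheta$. Then the $P$-calculus is bounded on $S_\theta$ for every homogeneous $P$ and every $\theta\in(\vartheta,\pi)$.
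\end{thm}

\begin{proof}
We may assume that $P$ has order $k\geq1$ and that $f=s^kg$, with $g\in\Psi^\infty(S_\theta)$ and $|g|\leq1$. Fix $\varphi\in(\vartheta,\theta)$ and write $u(z)=zR(z)$. By \eqref{Eq_words} it suffices to bound
\begin{equation*}
I=\frac1{2\pi\ii}\int_{\partial\Sigma_\varphi}u(z)a_1u(z)\cdots a_ku(z)\,g(z)\frac{dz}z,\qquad a_i\in\{e_0,\dots,e_n\}.
\end{equation*}

In the \textit{first step} we decompose $I$. For $\mathbf j=(j_0,\dots,j_k)$, let $I_{\mathbf j}$ be the same integral with the $i$-th factor $u(z)$ replaced by $\psi_{j_i}u(z)$. Then $I$ is the strong limit of the sums of $I_{\mathbf j}$ over the cubes $[-L,L]^{k+1}$. Write $j_i=j+d_i$, where $j=\max_ij_i$. Choose $i_*$ with $d_{i_*}=0$, and put $|\mathbf d|=\sum_{i=1}^k|d_{i-1}-d_i|$. The differences $d_{i-1}-d_i$ determine $\mathbf d$, so $\sum_{\mathbf d}2^{-\delta|\mathbf d|}<\infty$. It is therefore enough to prove, for fixed $\mathbf d$ and any finite set of indices $j$, that
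\begin{equation}\label{Eq_band}
\Big\|\sum_jI_{\mathbf j}\Big\|\lesssim2^{-\delta|\mathbf d|}.
\end{equation}
Replace $a_i$ by $T^{-\delta}a_i^+T^\delta$ if $d_{i-1}\geq d_i$, and by $T^\delta a_i^-T^{-\delta}$ otherwise. Absorbing the powers of $T$ into the neighbouring factors $\psi_{j_{i-1}}$ and $\psi_{j_i}$, we get
\begin{equation*}
I_{\mathbf j}=\frac{2^{-\delta|\mathbf d|}}{2\pi\ii}\int_{\partial\Sigma_\varphi}U_0(z)B_1U_1(z)\cdots B_kU_k(z)\,g(z)\frac{dz}z,\qquad U_i(z)=\eta_i(2^{-j_i}T)u(z).
\end{equation*}
Here $B_i=a_i^\pm$ and $\eta_i(s)=s^{\sigma_i}\psi(s)$ with $|\sigma_i|\leq2$, so that $|\eta_i(s)|\lesssim\br s^{-3}$. Neither $B_i$ nor $\eta_i$ depends on $j$. \medskip

In the \textit{second step} we write $u=1+(u-1)$ in every $U_i$ with $i\neq i_*$, and expand the product. Consider the term in which $1$ is chosen every time. Its integral can be evaluated, and merely multiplies $\eta_{i_*}(2^{-j}T)$ by $g(T)$. Since $\sum_j\br{2^{-j}s}^{-3}\lesssim1$, Lemma \ref{lem_random} bounds the sum of these terms over $j$.

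Every other term contains $u$ at the position $i_*$, and $u-1$ at some other position $i$. Substitute $z=2^j\zeta$. The operators $u(z)$ and $u(z)-1$ correspond to the functions $z/(z-s)$ and $s/(z-s)$ of $s\in\Sigma_\vartheta$, where $|z-s|\gtrsim|z|+|s|$. Since $j_i\leq j$,
\begin{align*}
\Big|\eta_{i_*}(2^{-j}s)\frac z{z-s}\Big|&\lesssim\br{2^{-j}s}^{-2}\min\{1,|\zeta|\},\\
\Big|\eta_i(2^{-j_i}s)\frac s{z-s}\Big|&\lesssim\br{2^{-j_i}s}^{-2}\min\{1,|\zeta|^{-1}\}.
\end{align*}
The remaining factors are $O(\br{2^{-j_l}s}^{-2})$, and $|g(2^j\zeta)|\leq1$. By Lemma \ref{lem_random}, for fixed $\zeta$ the sum over $j$ has norm $O(\min\{|\zeta|,|\zeta|^{-1}\})$. This is integrable with respect to $|d\zeta|/|\zeta|$, which proves \eqref{Eq_band}.
\end{proof}

For the converse we put $\chi_l=\varrho(2^{-l}T)^2$. The equivalence of i) and iv) below is McIntosh's theorem \cite{McI}; see \cite{CMS} for Clifford modules.

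\begin{thm}\label{thm_Hilbert}
Let $V$ be a Hilbert module and let $T$ satisfy \eqref{Eq_H}. The following statements are equivalent.
\begin{enumerate}
\item[i)] The $S$-functional calculus is bounded on every $S_\theta$, $\theta\in(\omega,\pi)$.
\item[ii)] For every homogeneous $P$, the $P$-calculus is bounded on every $S_\theta$, $\theta\in(\omega,\pi)$.
\item[iii)] For one nondegenerate $P$, the $P$-calculus is bounded on one $S_\theta$, $\theta\in(\omega,\pi)$.
\item[iv)] $\sum_{l\in\mathbb Z}\big(\|\chi_lv\|^2+\|\chi_l^*v\|^2\big)\lesssim\|v\|^2$ for all $v\in V$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication i)$\Rightarrow$ii) is Theorem \ref{thm_Banach}, and ii)$\Rightarrow$iii) is trivial. The operators $\theta_l=(\psi/\varrho^4)(2^{-l}T)$ are uniformly bounded, and
\begin{equation}\label{Eq_Calderon}
v=\sum_l\chi_l\theta_l\chi_lv,\qquad v\in V.
\end{equation}
For $g\in\Psi^\infty(S_\theta)$, the Cauchy integral gives $\|g(T)\theta_l\|\lesssim\sup_{S_\theta}|g|$. So iv)$\Rightarrow$i) follows from
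\begin{equation*}
\langle g(T)v,w\rangle=\sum_l\langle g(T)\theta_l\chi_lv,\chi_l^*w\rangle.
\end{equation*}
It remains to prove iii)$\Rightarrow$iv). Multiplying $P$ by $c_P^{-1}$, we may assume that $c_P=1$. \medskip

In the \textit{first step} we obtain quadratic estimates for an auxiliary family. By \eqref{Eq_words}, $PR$ is a finite sum $\sum b\,Ra_1R\cdots a_kR$ with coefficients in $\A$, and $\sum b\,a_1\cdots a_k=c_P=1$. Put
\begin{equation*}
M_j=\sum b\,G_ja_1G_j\cdots a_kG_j,\qquad d_j=M_j-M_{j-1}.
\end{equation*}
The strong limits of $G_j$ show that $\sum_jd_jv=v$. Let $g_j(z)=(1+2^{-j}z)^{-1}-(1+2^{1-j}z)^{-1}$. Closing the contour in the complement of the sector and using $R(-2^j)=-2^{-j}G_j$, we find
\begin{equation*}
\frac1{2\pi\ii}\int_{\partial\Sigma_\varphi}PR(z)\,z^kg_j(z)\,dz=d_j.
\end{equation*}
Moreover $\sum_j|g_j|\lesssim1$ on $\Sigma_\theta$. We apply iii) to the finite sums $h_ts^k\sum_j\pm g_j$ and let $t\to0$. This gives $\|\sum_j\pm d_j\|\lesssim1$, and averaging over the signs yields
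\begin{equation}\label{Eq_dj}
\sum_j\big(\|d_jv\|^2+\|d_j^*v\|^2\big)\lesssim\|v\|^2.
\end{equation}

In the \textit{second step} we compare the two families. From \eqref{Eq_H}, \eqref{Eq_G} and $\|T^{\pm\delta}\chi_m\|\lesssim2^{\pm\delta m}$ we get, for every $a\in\A$,
\begin{align*}
\|G_ja\chi_m\|+\|\chi_maG_j\|&\lesssim2^{\delta(j-m)},\\
\|(1-G_j)a\chi_m\|+\|\chi_ma(1-G_j)\|&\lesssim2^{\delta(m-j)}.
\end{align*}
The first line gives the bound $2^{\delta(j-m)}$ for $M_j\chi_m$ and $\chi_mM_j$. The second gives the bound $2^{\delta(m-j)}$ for $(M_j-1)\chi_m$ and $\chi_m(M_j-1)$; to see this, replace the factors $G_j$ by $1$ one at a time, starting next to $\chi_m$. Hence $\|d_j\chi_m\|+\|\chi_md_j\|\lesssim2^{-\delta|j-m|}$. Taking a geometric mean, we obtain
\begin{equation}\label{Eq_offdiag}
\|\chi_ld_j\chi_m\|\lesssim2^{-\frac\delta2|l-j|}\,2^{-\frac\delta2|j-m|}.
\end{equation}

In the \textit{third step} let $N(v)=(\sum_l\|\chi_lv\|^2)^{1/2}$. This is finite on the dense subspace $\ran(\varrho(T))$, since $\|\chi_l\varrho(T)\|\lesssim2^{-|l|}$. From $v=\sum_jd_jv$ and \eqref{Eq_Calderon} we get, for every $L\in\mathbb N$,
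\begin{equation*}
\|\chi_lv\|\lesssim\sum_{|j-l|\leq L}\|d_jv\|+\sum_{|j-l|>L}\sum_m\|\chi_ld_j\chi_m\|\,\|\chi_mv\|.
\end{equation*}
Young's inequality, \eqref{Eq_dj} and \eqref{Eq_offdiag} give
\begin{equation*}
N(v)\leq C(2L+1)\|v\|+C2^{-\delta L/2}N(v),
\end{equation*}
with $C$ independent of $L$. For large $L$ the last term can be absorbed. So $N(v)\lesssim\|v\|$ on a dense subspace, and by Fatou's lemma on $V$.

The same argument applies to the adjoints, on the dense subspace $\ran(\varrho(T)^*)$. Indeed, \eqref{Eq_offdiag} is symmetric in $l$ and $m$. The adjoints of the two reproducing formulas converge weakly, which suffices for the triangle inequality.
\end{proof}

\begin{cor}\label{cor_H}
Let $V$ be a quaternionic Hilbert space, let $T$ satisfy \eqref{Eq_H}, and fix $P\in\{\D,\Dc,\Delta\}$ and $\theta\in(\omega,\pi)$. The statements of Theorem \ref{thm_Hilbert} hold if and only if
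\begin{equation}\label{Eq_sup}
\|Pf(T)\|\lesssim\sup_{S_\theta}|Pf|,\qquad f\in\Psi_L^\infty(S_\theta).
\end{equation}
If they hold and $T$ is regular, then $Pf(T)$ is bounded, everywhere defined and satisfies \eqref{Eq_sup} for every $f\in\F_L(S_\theta)$ for which $Pf$ is bounded.
\end{cor}

\begin{proof}
Let $k$ be the order of $P$. We claim that, for any angles $\theta_1<\theta_2$,
\begin{equation}\label{Eq_norms}
\sup_{S_{\theta_1}}|Pf|\lesssim\sup_{S_{\theta_2}}|s|^{-k}|f(s)|,\qquad\sup_{S_{\theta_1}}|f^{(k)}|\lesssim\sup_{S_{\theta_2}}|Pf|=:M.
\end{equation}
By scaling it suffices to prove the first estimate at points of modulus one, where it follows from the Cauchy formula. For the second we may assume that $f$ is intrinsic. At the point $x+Jy$, with $z=x+\ii y$, we have
\begin{equation*}
\D f=-\frac2y\Im f(z),\qquad\operatorname{Re}\Delta f=-\frac2y\Im f'(z),\qquad\Dc f=2f'-\D f.
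\end{equation*}
For $P=\D$ and $P=\Delta$ this gives $|\Im f^{(k-1)}(z)|\leq M|z|$ on $\Sigma_{\theta_2}$. The gradient estimate for harmonic functions, on discs of radius comparable to $|z|$, proves the claim. For $P=\Dc$ we get $|\Im f'|\leq M$, and hence $|f''(z)|\lesssim M/|z|$ on $\Sigma_{\theta_1}$. By \eqref{Eq_real_axis} we also have $|f'|\leq M$ on the positive axis. Integration along circular arcs completes the proof of \eqref{Eq_norms}.

By the first estimate, \eqref{Eq_sup} implies statement iii) on a larger sector. Conversely, assume statement ii) and let $|Pf|\leq M$ on $S_\theta$. By the second estimate, $f$ is the sum of a polynomial of degree less than $k$ and a function $\widetilde f$ with $|\widetilde f(s)|\lesssim M|s|^k$ on a smaller sector. For $f\in\Psi_L^\infty(S_\theta)$ the polynomial vanishes, and \eqref{Eq_sup} follows. For regular $T$ and general $f$ we have $Pf(T)=P\widetilde f(T)$ by Theorem \ref{thm_closed} iii), and $\|P(h_t\widetilde f)(T)\|\lesssim M$. By Lemma \ref{lem_limit}, any weak cluster point $w$ of $P(h_t\widetilde f)(T)v$ as $t\to0$ satisfies $w=Pf(T)v$.
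\end{proof}

We conclude by showing that both directions fail without \eqref{Eq_H}. The first example rests on the unboundedness of triangular truncation \cite{KP}.

\begin{prop}\label{prop_examples}
In a quaternionic Hilbert space there exist
\begin{enumerate}
\item[i)] an injective positive selfadjoint operator whose $\D$-calculus is unbounded on every sector;
\item[ii)] an injective sectorial operator whose $\D$-calculus is bounded on a sector, and whose $S$-functional calculus is unbounded on every sector.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a real Hilbert space, $X=Y\oplus Y$ and $\mathcal J(y_1,y_2)=(-y_2,y_1)$. The operators $\Pi_\pm=\frac12(1\pm\mathcal Je_1)$ are complementary orthogonal projections on $V=X\otimes\mathbb H$. They commute with $e_1$ and are interchanged by $e_2$ and $e_3$. For sectorial operators $A,B$ on $Y$, with resolvents $R_A,R_B$, put $T=\Pi_+A+\Pi_-B$. Then $R=\Pi_+R_A+\Pi_-R_B$ and $\overline R=\Pi_-R_A+\Pi_+R_B$. By \eqref{Eq_kernels}, for intrinsic $f$,
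\begin{equation*}
\D f(T)=-2\big(\Pi_+f^{[1]}(B,A)+\Pi_-f^{[1]}(A,B)\big),\qquad f^{[1]}(B,A):=\frac1{2\pi\ii}\int R_BR_Af\,dz.
\end{equation*}
So $\|\D f(T)\|$ is twice the larger of the norms of $f^{[1]}(B,A)$ and $f^{[1]}(A,B)$. \medskip

i) Let $Y=\ell^2(\mathbb Z)$ and choose orthonormal bases with $\langle u_j,w_l\rangle=1/(\pi(j-l-\frac12))$. Up to signs, this is the matrix relating the bases $e^{2\pi\ii jx}$ and $e^{2\pi\ii(l+1/2)x}$ of $L^2(-\frac12,\frac12)$, so it is orthogonal. Put
\begin{equation*}
Au_j=\lambda_ju_j,\quad\lambda_j=e^{2\pi j},\qquad Bw_l=\mu_lw_l,\quad\mu_l=e^{\pi(2l+1)}.
\end{equation*}
Then $T$ is positive, selfadjoint and injective. For $f(s)=s\cos(\log s)$, the functions $h_tf/s$ are uniformly bounded on every sector. Since $f(\lambda_j)=\lambda_j$ and $f(\mu_l)=-\mu_l$,
\begin{equation*}
\lim_{t\to0}\big\langle(h_tf)^{[1]}(B,A)u_j,w_l\big\rangle=\frac{\lambda_j+\mu_l}{\lambda_j-\mu_l}\langle u_j,w_l\rangle=\frac{\coth(\pi(j-l-\frac12))}{\pi(j-l-\frac12)}\geq\frac1{\pi|j-l-\frac12|}.
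\end{equation*}
This matrix is unbounded on $\ell^2(\mathbb Z)$. Hence the norms $\|\D(h_tf)(T)\|$ are unbounded. \medskip

ii) By \cite{MY} there is an injective sectorial operator $B_0$ in a Hilbert space whose $H^\infty$-functional calculus is unbounded on every sector. We regard it as a real operator. The operators $B_N=(B_0+\frac1N)(1+\frac1NB_0)^{-1}$ are bounded, bijective and uniformly sectorial, and $g(B_N)\to g(B_0)$ for decaying $g$, see \cite[Sections 2.1 and 2.6]{Haase}. So $B=\bigoplus_NB_N$ has no bounded calculus.

Fix an admissible angle $\theta$ and let $|f(s)|\leq|s|$ on $S_\theta$. The spectrum of $B_N$ is a compact subset of $\Sigma_\theta$, so $\|f(B_N)\|\leq c_N$ with $c_N$ independent of $f$. Put $\lambda_N=2\|B_N\|+c_N$ and $A=\bigoplus_N\lambda_N$. On the $N$-th summand,
\begin{equation*}
f^{[1]}(B,A)=f^{[1]}(A,B)=\big(f(\lambda_N)-f(B_N)\big)(\lambda_N-B_N)^{-1},
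\end{equation*}
which has norm at most $4$. Thus the $\D$-calculus of $T$ is bounded on $S_\theta$, while its $S$-functional calculus is unbounded on every sector.
\end{proof}

\end{document}
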